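\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sD{\mathcal{D}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sK{\mathcal{K}}
\def\sL{\mathcal{L}}
\def\sW{\mathcal{W}}
\def\bra{\langle}
\def\ket{\rangle}
\def\eps{\epsilon}
\def\vol{\mathrm{vol}}
\def\Leg{\mathrm{Leg}}
\def\Fr{\mathrm{Fr}}
\def\Fix{\mathrm{Fix}}
\def\diag{\mathrm{diag}}

\title{Existence and classification of K-Engel structures}
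\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K-Engel structure is an Engel structure together with a Killing symmetry orthogonal to its even contact structure.
Pia proved that a closed $4$-manifold with an orientable K-Engel structure is a principal torus bundle, and left open which bundles occur.
We prove that all orientable principal $T^k$-bundles with $1\le k\le3$ occur, with any prescribed generator of the torus as the symmetry.
On a circle bundle we determine the weak homotopy type of the space of invariant K-Engel structures: it is that of the space of framed contact structures on the base.
We also characterise the closed manifolds which admit a K-Engel structure when no orientability is assumed. Some of them have no free circle action.

The main tool is an h-principle for nowhere vanishing volume-preserving Legendrian vector fields with prescribed flux. It holds on every closed co-oriented contact $3$-manifold, tight or overtwisted.
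\end{abstract}
\maketitle

\section{Introduction}
An Engel structure is a $2$-plane field $\sD$ on a $4$-manifold $M$ for which $\sE=[\sD,\sD]$ has rank $3$ and $[\sE,\sE]=TM$.
Every parallelizable $4$-manifold has one \cite{vogel}, and there is an existence h-principle \cite{cppp}.
Here we consider the existence problem in the presence of a symmetry.

Following Pia \cite{pia}, we call $(\sD,\,g,\,Z)$ a \emph{K-Engel structure} if $Z$ is a nowhere vanishing Killing vector field of the metric $g$ which preserves $\sD$ and is orthogonal to $\sE$.
We call it \emph{orientable} if $\sD$ is.
On a closed manifold the flow of $Z$ is dense in a torus of isometries, whose dimension is the \emph{rank}.
The classification theorem of \cite[Section 9]{pia} says that, for orientable structures, this torus acts freely and has dimension at most $3$.
So $M$ is $T^4$, a principal $T^2$-bundle over a surface, or a principal circle bundle over a $3$-manifold.

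This is only a necessary condition, and the question of which bundles occur is left open in \cite{pia}.
It is reduced there to differential conditions on the base, which for circle bundles go back to the prequantum prolongation of Mitsumatsu \cite{mitsu}.
To our knowledge these conditions had been verified only in explicit families, such as products of unit tangent bundles with a circle, certain torus bundles, quotients of Thurston geometries and some complex surfaces \cite{mitsu,pia,piaplacini}.
We show that they can always be satisfied.

\begin{theorem*}
Let $M$ be a closed orientable $4$-manifold.
A vector field on $M$ is the vector field of an orientable K-Engel structure if and only if its flow is dense in a torus of dimension $1$, $2$ or $3$ acting freely.
In particular $M$ admits an orientable K-Engel structure if and only if it admits a free circle action.
\end{theorem*}

By \cite[Sections 7 and 10]{pia}, every such manifold therefore has an Engel structure with an integrable Reeb distribution and a contact filling.

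Every orientable K-Engel structure is invariant under a free circle action transverse to $\sE$, so rank $1$ is the basic case.
In this case we obtain a classification.
Let $M\to N$ be a principal circle bundle, and let $\sK(M)$ be the space of invariant oriented Engel structures whose even contact structure is transverse to the fibres.
A \emph{framed contact structure} on $N$ is an oriented contact structure $\xi$ with an oriented line field $\sL\subset\xi$.

\begin{theorem*}
For every principal circle bundle $M$ over a closed orientable $3$-manifold $N$, projecting $\sD$ and its characteristic foliation to $N$ defines a weak homotopy equivalence from $\sK(M)$ to the space of framed contact structures on $N$.
\end{theorem*}

Thus the answer does not depend on the bundle, and every oriented contact structure with zero Euler class is the quotient of a K-Engel structure on $M$.
The dichotomy between tight and overtwisted contact structures is inherited by $\sK(M)$, so these structures are not classified by their formal data.

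The difficulty is to find a Legendrian vector field on $N$ which has no zeros, preserves a volume form, and has the Euler class of the bundle as its flux.
Without the Legendrian constraint this can be done by convex integration, see \cite{mcduff}.
We prove that the constraint creates no new obstruction.

\begin{theorem*}
Let $(N,\xi)$ be a closed co-oriented contact $3$-manifold with a volume form, and let $e\in H^2(N,\R)$.
The inclusion of the nowhere vanishing volume-preserving Legendrian vector fields of flux $e$ into all nowhere vanishing Legendrian vector fields is a weak homotopy equivalence.
\end{theorem*}

The proof produces the vector field as a sum of smoothed closed curves, all tangent to one field of open half-planes in $\xi$.
Building closed forms out of positive loops is an idea of Calabi \cite{calabi} and Sullivan \cite{sullivan}.
The new point is that any field of half-planes in $\xi$ has enough positive Legendrian loops after a $C^0$-small perturbation.

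Finally we remove the orientability of $\sD$, which is implicit in the classification of \cite{pia}.

\begin{theorem*}
A closed $4$-manifold $M$ admits a K-Engel structure, orientable or not, if and only if it is orientable and has a circle action with the following properties: all stabilizers have order at most $2$, and the link of exceptional orbits in the $3$-manifold $M/S^1$ has an orientation for which it is zero in $H_1(M/S^1,\Z/4)$.
\end{theorem*}

This class is strictly larger, since it contains manifolds which are not spin.

\subsection{Structure of the Paper}
Section~\ref{SEC_Prelim} collects the facts on K-Engel structures that we need.
Section~\ref{SEC_Leg} contains the h-principle for Legendrian vector fields.
In Section~\ref{SEC_Rank1} we apply it to circle bundles.
In Section~\ref{SEC_Torus} we treat ranks $2$ and $3$ by a direct construction and complete the proof of the first theorem.
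Section~\ref{SEC_NonOr} deals with non-orientable structures.

\section{Some properties of K-Engel structures}\label{SEC_Prelim}
Unless otherwise stated, manifolds are smooth, closed and connected.
Spaces of tensors and distributions carry the $C^\infty$-topology.
An expression such as $\omega\ne0$ means that $\omega$ vanishes nowhere.
The results of this section are essentially contained in \cite{mitsu,pia}. We include the proofs because we also need the non-orientable case.

The characteristic foliation of an Engel structure is the line field $\sW\subset\sD$ determined by $[\sW,\sE]\subset\sE$.
Two $1$-forms $\alpha,\beta$ define an Engel structure $\sD=\ker\alpha\cap\ker\beta$ with $\sE=\ker\alpha$ exactly when
\begin{equation}\label{EQN_Engel}
\alpha\wedge d\alpha\ne0,\qquad\alpha\wedge\beta\wedge d\beta\ne0,\qquad\alpha\wedge\beta\wedge d\alpha=0,
\end{equation}
and then $\sW=\ker(\alpha\wedge d\alpha)$, see \cite[Section 3]{pia}.

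\begin{lemma}\label{LEM_Necessary}
Let $(\sD,\,g,\,Z)$ be a K-Engel structure on $M$, let $G$ be the closure of the flow of $Z$ in the isometry group, and put $\ell=\sD/\sW$.
\begin{enumerate}[1.]
\item There is a $G$-equivariant isomorphism $\sE\cong\R\oplus\ell\oplus\ell$. In particular $M$ is orientable.
\item The stabilizers of $G$ have order at most $2$, and a non-trivial element of a stabilizer acts on $\ell$ by $-1$. If $\sD$ is orientable the action is free.
\item The torus $G$ has dimension at most $3$, and it contains a circle whose orbits are transverse to $\sE$.
\end{enumerate}
\begin{proof}
The group $G$ preserves $Z$ and the flag $\sW\subset\sD\subset\sE$.
The Lie bracket induces equivariant isomorphisms
\[
\sW\otimes\ell\cong\sE/\sD,\qquad\ell\otimes(\sE/\sD)\cong TM/\sE.
\]
The bundle $TM/\sE$ is equivariantly trivialized by $Z$, and $\ell\otimes\ell$ by the metric.
Hence $\sE/\sD\cong\ell$ and $\sW$ is trivial, which gives point 1.

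An element of $G$ fixing $p$ therefore acts on $T_pM$ as $\diag(1,1,1,1)$ or as $\diag(1,1,-1,-1)$, and an isometry is determined by its $1$-jet at a point.
If $\sD$ is orientable then so is $\ell$, and the connected group $G$ preserves its orientations. This proves point 2.

If $\dim G=4$ then $G$ acts transitively, so $\sD$ is spanned by two commuting fundamental vector fields, which is absurd.
Finally, generators of circle subgroups are dense in the Lie algebra of $G$, and those close to $Z$ are transverse to $\sE$.
\end{proof}
\end{lemma}

\begin{lemma}\label{LEM_Sufficient}
Let a torus $G$ act on $M$ and let $Z$ be a fundamental vector field of the action.
\begin{enumerate}[1.]
\item If $\sD$ is an invariant Engel structure and $Z$ is transverse to $\sE$, then $(\sD,\,g,\,Z)$ is K-Engel for some invariant metric $g$.
\item Let $\alpha,\beta$ be invariant $1$-forms with $\alpha(Z)=1$ and $\beta(Z)=0$. Then \eqref{EQN_Engel} is equivalent to
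\begin{equation}\label{EQN_KEngel}
d\alpha\ne0,\qquad\beta\wedge d\beta\ne0,\qquad\beta\wedge d\alpha=0.
\end{equation}
\end{enumerate}
\begin{proof}
For point 1, take an invariant metric on $\sE$ and declare $Z$ to be a unit normal.
For point 2, Cartan's formula gives $i_Zd\alpha=i_Zd\beta=0$.
So each form in \eqref{EQN_KEngel} is the contraction with $Z$ of its product with $\alpha$, and one of the two vanishes at a point if and only if the other does.
\end{proof}
\end{lemma}

Now let $\pi:M\to N$ be a principal circle bundle over an orientable $3$-manifold.
If $\alpha$ is a connection form then $d\alpha=\pi^*\omega$, and we call $\omega$ its curvature.
We always define an oriented contact structure $\xi$ by a form $\lambda$ with $d\lambda|_\xi>0$.
Both orientations of $N$ are allowed for $\lambda\wedge d\lambda$.

\begin{corollary}\label{COR_Dictionary}
The formula $\sD=\ker\alpha\cap\ker\pi^*\lambda$ identifies $\sK(M)$ with the space of pairs $(\xi,\alpha)$, where $\xi=\ker\lambda$ is an oriented contact structure on $N$ and $\alpha$ is a connection whose curvature satisfies $\omega\ne0$ and $\lambda\wedge\omega=0$.
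Moreover $\pi_*\sD=\xi$ and $\pi_*\sW=\ker\omega$.
\begin{proof}
Given $\sD\in\sK(M)$, let $\alpha$ be the connection with kernel $\sE$ and write $\pi_*\sD=\ker\lambda$.
Point 2 of Lemma~\ref{LEM_Sufficient}, applied to $\alpha$ and $\beta=\pi^*\lambda$, proves both directions.
\end{proof}
\end{corollary}

We orient $\pi_*\sW$ by the vector field $L$ such that $i_L(\lambda\wedge d\lambda)=\omega$.

\section{Volume-preserving Legendrian vector fields}\label{SEC_Leg}
In this section $(N,\,\xi=\ker\lambda)$ is a contact $3$-manifold, $\vol=\lambda\wedge d\lambda$, and we fix a metric on $\xi$.
Let $V$ be a vector field and $\omega=i_V\vol$.
Then $V$ is Legendrian, i.e.\ tangent to $\xi$, if and only if $\lambda\wedge\omega=0$.
It is volume-preserving if and only if $d\omega=0$, and in this case its \emph{flux} is $[\omega]\in H^2(N,\R)$.
The choice of volume form is immaterial, because $i_V(h\,\vol)=i_{hV}\vol$.

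We write $\Leg(\xi)$ for the space of nowhere vanishing Legendrian vector fields, and $\Leg_e(\xi)$ for the subspace of those which are volume-preserving with flux $e$.

\begin{theorem}\label{THM_Leg}
Let $e\in H^2(N,\R)$ and $\delta>0$, and let $L_s\in\Leg(\xi)$ be a continuous family parametrized by a compact metric space $S$.
There is a continuous family $V_s\in\Leg_e(\xi)$ such that the angle between $V_s$ and $L_s$ is everywhere less than $\pi/2+\delta$.

Consequently the inclusion $\Leg_e(\xi)\subset\Leg(\xi)$ is a weak homotopy equivalence.
\end{theorem}

\begin{remark}
The bound on the angle is sharp.
On $T^3$ take $\lambda=\cos t\,dx+\sin t\,dy$, the flat metric and $L=\partial_t$.
If $V$ makes an angle of at most $\pi/2$ with $L$, then $\int dt\wedge i_V\vol=\int dt(V)\,\vol\ge0$.
This excludes an open half-space of fluxes.
\end{remark}

\subsection{From loops to vector fields}
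If zeros are allowed, the flux is easy to prescribe. The following observation is part of Rumin's theory \cite{rumin}.

\begin{lemma}\label{LEM_Flux}
Every $e\in H^2(N,\R)$ is the flux of a volume-preserving Legendrian vector field, possibly with zeros.
\begin{proof}
Let $\omega_0$ represent $e$ and write $\lambda\wedge\omega_0=h\,\vol$.
The form $\omega=\omega_0-d(h\lambda)$ represents $e$ and satisfies $\lambda\wedge\omega=0$.
\end{proof}
\end{lemma}

A \emph{Darboux ball} is an open set $B\subset N$ identified with an open ball of $\R^3$ so that $\lambda=dz-y\,dx$.
Such balls cover $N$.

\begin{definition}
Let $\sigma$ be a section of $\xi^*$.
A piecewise smooth Legendrian loop is \emph{$\sigma$-positive} if $\sigma$ is positive on all its velocity vectors, including the one-sided ones at the corners.
\end{definition}

Loops need not be embedded.
We smooth them by convolution in the Heisenberg group, a standard device for horizontal currents (see for instance \cite{hk}).

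\begin{lemma}\label{LEM_Smoothing}
Let $\gamma$ be a $\sigma$-positive loop in a Darboux ball $B$.
There is a volume-preserving Legendrian vector field $V$ on $N$ with zero flux such that $\sigma(V)\ge0$ everywhere and $\sigma(V)>0$ along $\gamma$.
\begin{proof}
On $B$ we have $\vol=dx\wedge dy\wedge dz$, and $\xi$ is spanned by the divergence-free fields $E_1=\partial_x+y\partial_z$ and $E_2=\partial_y$.
Write $\gamma(t)=(x_t,y_t,z_t)$, so that $\dot z_t=y_t\dot x_t$.
Take a smooth function $\rho\ge0$ on $\R^3$, supported near the origin and with $\rho(0)>0$, and set
\begin{align*}
\rho_t(x,y,z)&=\rho\big(x-x_t,\ y-y_t,\ z-z_t-x_t(y-y_t)\big),\\
V&=\oint\rho_t\,(\dot x_tE_1+\dot y_tE_2)\,dt.
\end{align*}
If the support of $\rho$ is small, the support of $\rho_t$ is uniformly close to $\gamma(t)$.
Then $V$ is a smooth Legendrian field with compact support in $B$, and $\sigma(\dot x_tE_1+\dot y_tE_2)>0$ on the support of $\rho_t$.
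Since $\rho_t(\gamma(t))>0$, both inequalities follow.

Denote by $\partial_j\rho$ the partial derivatives of $\rho$, evaluated at the point above. Using $\dot z_t=y_t\dot x_t$ we get
\[
\dot x_tE_1\rho_t+\dot y_tE_2\rho_t=\dot x_t\,\partial_1\rho+\dot y_t\,\partial_2\rho+(y\dot x_t-x_t\dot y_t)\,\partial_3\rho=-\partial_t\rho_t.
\]
Hence $\operatorname{div}V=-\oint\partial_t\rho_t\,dt=0$.
The closed form $i_V\vol$ has compact support in $B$ and $H^2_c(B,\R)=0$, so it is exact on $N$.
\end{proof}
\end{lemma}

\subsection{Existence of positive loops}
Let $B\subset N$ be open and let $C$ be an open subset of the total space of $\xi$.
We write $p\prec q$ if $p\ne q$ and there is a smooth path in $B$ from $p$ to $q$ with all its velocities in $C$.

\begin{lemma}\label{LEM_Open}
The set of pairs $(p,q)$ with $p\prec q$ is open in $B\times B$.
\begin{proof}
Suppose $p\prec q$.
The value of a contact vector field at a point can be prescribed through the $1$-jet of its Hamiltonian.
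So we can find three contact vector fields spanning $T_pN$ and three spanning $T_qN$, the two triples being supported in disjoint compact subsets of $B$.
Compose their flows for small times.
By the inverse function theorem, every pair $(p',q')$ near $(p,q)$ is the image of $(p,q)$ under a contactomorphism which is supported in $B$ and $C^1$-close to the identity.
It sends a path from $p$ to $q$ with velocities in $C$ to such a path from $p'$ to $q'$.
\end{proof}
\end{lemma}

Let $L_s$ be as in Theorem~\ref{THM_Leg}.
Let $K_s$ be obtained by rotating $L_s$ through a positive right angle in $\xi$, and let $\{\eta_s,\kappa_s\}$ be the framing of $\xi^*$ dual to $\{L_s,K_s\}$.
There may be no $\eta_s$-positive loops in a given ball.
The next result produces them by tilting $\eta_s$ slightly.
Its last assertion is needed only for Section~\ref{SEC_NonOr}.

\begin{proposition}\label{PROP_Loops}
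For every $\eps>0$ there is a smooth function $f:N\to[-\eps,\eps]$ such that the forms $\sigma_s=\eta_s+f\kappa_s$ have the following property.
For all $s\in S$ and $p\in N$ there is a $\sigma_s$-positive loop through $p$ contained in a Darboux ball.

If $\tau$ is a smooth involution of $N$ whose fixed set is a link, we can also achieve $f\circ\tau=-f$.
\begin{proof}
\emph{Step 1: two kinds of paths.}
Fix $(s_0,p_0)\in S\times N$ and a Darboux ball $B$ containing $p_0$.
Put
\[
A_1=K_{s_0},\qquad A_2=K_{s_0}+\frac\eps2L_{s_0},\qquad C=\{v\in\xi:\ \eta_{s_0}(v)>2\eps|\kappa_{s_0}(v)|\}.
\]
There is a neighbourhood $O$ of $s_0$ such that for $s\in O$ and $j=1,2$
\begin{equation}\label{EQN_Cones}
\eta_s>\eps|\kappa_s|\ \text{ on }C,\qquad(\eta_s+\eps\kappa_s)(A_j)>0,\qquad(\eta_s-\eps\kappa_s)(-A_j)>0.
\end{equation}
Indeed for $s=s_0$ these inequalities hold on $N$, the first one even on the compact set of unit vectors in the closure of $C$.

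Thus paths with velocities in $C$ will be $\sigma_s$-positive for any choice of $f$.
An arc of an orbit of $A_j$ will be $\sigma_s$-positive if $f=\eps$ on it, and an arc of an orbit of $-A_j$ if $f=-\eps$ on it.
We use the relation $\prec$ associated with $B$ and $C$.

\emph{Step 2: an open family of loops.}
Since $L_{s_0}$ takes values in $C$, flowing $p_0$ along $\pm L_{s_0}$ for a short time gives distinct points $p^\pm$ with $p^-\prec p_0\prec p^+$.
By Lemma~\ref{LEM_Open} there are open neighbourhoods $U^\pm$ of $p^\pm$ and $U$ of $p_0$ such that
\[
q^-\prec p\prec q^+\qquad\text{for all }q^-\in U^-,\ p\in U,\ q^+\in U^+.
\]
The fields $A_1,A_2,[A_1,A_2]$ span $TN$.
By Chow's Theorem \cite[Chapter 2]{montgomery}, we can go from $p^+$ to $p^-$ inside $B$ by following successively vector fields $Y_1,\dots,Y_m\in\{\pm A_1,\pm A_2\}$ for times $t_1,\dots,t_m>0$.
Denote by $a_i(x)$ the arc obtained by following $Y_i$ from $x$ for time $t_i$, and by $h_i(x)$ its endpoint.

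Let $Q\subset B^m$ be the set of $(x_1,\dots,x_m)$ such that all arcs $a_i(x_i)$ lie in $B$ and
\[
x_1\in U^+,\qquad h_i(x_i)\prec x_{i+1}\ \text{ for }i<m,\qquad h_m(x_m)\in U^-.
\]
This set is open by Lemma~\ref{LEM_Open}.
It is not empty: take $x_1=p^+$, and obtain $x_{i+1}$ by flowing $h_i(x_i)$ along $L_{s_0}$ for a sufficiently short time.
Hence $Q$ contains a product $Q_1\times\dots\times Q_m$ of non-empty open sets.

For any choice of points $x_i\in Q_i$ and any $p\in U$ we get a loop in $B$ through $p$.
It consists of the arcs $a_i(x_i)$, alternating with paths with velocities in $C$ which realize
\[
p\prec x_1,\qquad h_1(x_1)\prec x_2,\qquad\dots,\qquad h_m(x_m)\prec p.
\]
The arcs $a_i(x_i)$ do not depend on $p$.

\emph{Step 3: general position.}
Cover $S\times N$ by finitely many of the sets $O\times U$.
Altogether we have finitely many arcs to place, and the starting point of each can be chosen freely in a non-empty open set.
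We place them one at a time.
The points $x$ for which $a_i(x)$ meets a previously placed arc are obtained by flowing that arc backwards along $Y_i$.
They form the image of a rectangle under a smooth map, which has measure zero in the $3$-manifold $N$.
So we can make all the arcs pairwise disjoint.

Choose $f:N\to[-\eps,\eps]$ equal to $\eps$ on the arcs following some $A_j$, and to $-\eps$ on those following some $-A_j$.
By \eqref{EQN_Cones} the loops of Step 2 are $\sigma_s$-positive for $s\in O$. This proves the first assertion.

\emph{Step 4: the involution.}
In Step 2 we can move $p^\pm$ off $\Fix\,\tau$ by Lemma~\ref{LEM_Open}, and apply Chow's Theorem in the connected open set $B\setminus\Fix\,\tau$.
After subdividing the path, each of its arcs is disjoint from its own image under $\tau$.
We add this open condition to the definition of $Q$.
In Step 3 we let each new arc also avoid the images of the previous ones.
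Then all the arcs and all their images are pairwise disjoint.
So we can choose $f$ with opposite values on each arc and on its image, and replace it by $(f-f\circ\tau)/2$.
\end{proof}
\end{proposition}

\subsection{Proof of the h-principle}
\begin{proof}[Proof of Theorem~\ref{THM_Leg}]
Take $\eps>0$ with $\arctan\eps<\delta$, and let $\sigma_s$ be given by Proposition~\ref{PROP_Loops}.
Let $\mathcal A_e$ be the affine space of all volume-preserving Legendrian vector fields of flux $e$. It is not empty by Lemma~\ref{LEM_Flux}.

Fix $s\in S$.
By Lemma~\ref{LEM_Smoothing}, for each $p\in N$ there is an element of $\mathcal A_0$ on which $\sigma_s$ is non-negative everywhere and positive near $p$.
A finite sum of these is a field $V'\in\mathcal A_0$ with $\sigma_s(V')>0$ on $N$.
Adding a large multiple of $V'$ to any element of $\mathcal A_e$, we get
\begin{equation}\label{EQN_Positive}
V\in\mathcal A_e\quad\text{with}\quad\sigma_s(V)>0\ \text{ on }N.
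\end{equation}
This condition is open in $s$ and convex in $V$.
A partition of unity on $S$ therefore gives a continuous family $V_s\in\mathcal A_e$ with $\sigma_s(V_s)>0$.
In particular $V_s$ has no zeros.
Moreover $\eta_s(V_s)>-\eps|\kappa_s(V_s)|$, which says that its angle with $L_s$ is less than $\pi/2+\arctan\eps$.

For the last assertion let $S=D^k$ with $k\ge0$, and suppose that $L_s\in\Leg_e(\xi)$ for $s\in\partial D^k$.
Since $\sigma_s(L_s)=1$, the fields $(1-t)L_s+tV_s$ have no zeros for $t\in[0,1]$.
They lie in $\Leg_e(\xi)$ when $s\in\partial D^k$ or $t=1$.
So every map of pairs $(D^k,\partial D^k)\to(\Leg(\xi),\Leg_e(\xi))$ can be deformed, as a map of pairs, into $\Leg_e(\xi)$.
\end{proof}

\begin{corollary}\label{COR_Equivariant}
Let $\tau$ be an involution of $N$ whose fixed set is a link, and suppose that $\tau^*\lambda=-\lambda$ and $\tau^*e=e$.
If $\Leg(\xi)$ contains a $\tau$-invariant vector field $L$, then so does $\Leg_e(\xi)$.
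\begin{proof}
Use a $\tau$-invariant metric on $\xi$ and the constant family $L$.
The involution preserves $\vol$ and reverses the orientation of $\xi$, so $\tau^*\eta=\eta$ and $\tau^*\kappa=-\kappa$.
If we choose $f$ with $f\circ\tau=-f$, then $\sigma=\eta+f\kappa$ is invariant.
So if $V$ satisfies \eqref{EQN_Positive}, the same holds for $\tau_*V$ and for $(V+\tau_*V)/2$.
\end{proof}
\end{corollary}

\section{K-Engel structures of rank $1$}\label{SEC_Rank1}
Let $\pi:M\to N$ be a principal circle bundle over an orientable $3$-manifold, and denote by $\Fr(N)$ the space of framed contact structures on $N$.
By Lemma~\ref{LEM_Sufficient} the elements of $\sK(M)$ are exactly the oriented Engel structures which are K-Engel, for some metric, with respect to the generator of the action.

\begin{theorem}\label{THM_Rank1}
The map $\sK(M)\to\Fr(N)$ given by $\sD\mapsto(\pi_*\sD,\pi_*\sW)$ is a weak homotopy equivalence.
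\begin{proof}
Fix a connection $\alpha_0$ with curvature $\omega_0$ and put $e=[\omega_0]$.
Let $\sF$ be the space of pairs $(\xi,\omega)$, where $\xi=\ker\lambda$ is an oriented contact structure and $\omega$ is a $2$-form with $\omega\ne0$ and $\lambda\wedge\omega=0$.
Let $\sG\subset\sF$ be the subspace where $\omega$ is closed and represents $e$.
By Corollary~\ref{COR_Dictionary} our map factors as
\[
\sK(M)\longrightarrow\sG\longrightarrow\sF\longrightarrow\Fr(N).
\]

Hodge theory provides a continuous linear map $I$ from exact $2$-forms to $1$-forms with $d\circ I=\mathrm{id}$.
The connections with curvature $\omega$ are the forms $\alpha_0+\pi^*(I(\omega-\omega_0)+\theta)$ with $\theta$ closed.
So $\sK(M)$ is the product of $\sG$ and the vector space of closed $1$-forms, and the first arrow is a homotopy equivalence.
So is the third one, because $\omega$ is determined by its oriented kernel up to a positive function.

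It remains to consider the inclusion $\sG\subset\sF$.
The Moser argument for Gray's Theorem \cite[Section 2.2]{geiges} gives, for $\xi$ near a given $\xi_0$, a diffeomorphism $\psi_\xi$ isotopic to the identity, depending continuously on $\xi$, with $(\psi_\xi)_*\xi_0=\xi$.
These diffeomorphisms preserve $e$.
Hence $\sG$ and $\sF$ are locally trivial bundles over the space of oriented contact structures.
On the fibres over $\xi$ the inclusion is $\Leg_e(\xi)\subset\Leg(\xi)$, a weak homotopy equivalence by Theorem~\ref{THM_Leg}.
The homotopy sequences of the two fibrations now give the claim.
\end{proof}
\end{theorem}

In particular the path components of $\sK(M)$ correspond to the deformation classes of framed contact structures.
We can also compare $\sK(M)$ with its formal counterpart.
Connections form an affine space, so an invariant flag $\sW\subset\sD\subset\sE$ with $\sE$ transverse to the fibres is, up to homotopy, the same as a flag $\sL\subset\xi\subset TN$.
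Call the latter a \emph{formal structure} if $\sL$, $\xi$ and $TN$ are oriented.
A framed contact structure is a formal structure, with $TN$ oriented by $\lambda\wedge d\lambda$.

\begin{corollary}\label{COR_Rank1}
Let $M\to N$ be any principal circle bundle over an orientable $3$-manifold.
\begin{enumerate}[1.]
\item An oriented contact structure on $N$ equals $\pi_*\sD$ for some $\sD\in\sK(M)$ if and only if its Euler class vanishes.
\item Every homotopy class of formal structures is induced by an element of $\sK(M)$. In particular $\sK(M)$ is not empty.
\item If $N$ has a tight oriented contact structure with zero Euler class, as $S^3$ does, then two different path components of $\sK(M)$ induce the same homotopy class of formal structures.
\end{enumerate}
\begin{proof}
The Euler class of $\xi$ vanishes if and only if $\Leg(\xi)$ is not empty, so point 1 follows from Theorem~\ref{THM_Leg} and Corollary~\ref{COR_Dictionary}.

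On an oriented $3$-manifold every oriented plane field is homotopic to a positive overtwisted contact structure \cite{eliashberg}, and a line subbundle can be carried along the homotopy.
Together with Theorem~\ref{THM_Rank1} this proves the first claim of point 2. Formal structures exist because $N$ is parallelizable.

Applying the same argument to a tight framed contact structure, we obtain an overtwisted one in the same formal class.
By Gray's Theorem they lie in different path components of $\Fr(N)$, which proves point 3.
\end{proof}
\end{corollary}

\section{Which torus bundles are K-Engel?}\label{SEC_Torus}
We now turn to higher rank.
The general position argument of Proposition~\ref{PROP_Loops} is not available on a surface, so for $T^2$-bundles we solve the equations of \cite[Section 9.1]{pia} directly.
The following model is of the type used for circle-invariant contact structures by Lutz \cite{lutz} and Giroux \cite{giroux}, with an additional function $v$ adapted to it.

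\begin{lemma}\label{LEM_Model}
On every closed orientable surface $\Sigma$ there are functions $v,w$, a $1$-form $b_0$ and a $2$-form $\Omega_0$ such that $v$ is not constant, $\Omega_0$ is non-zero at the critical points of $v$, and
\[
w\,db_0+b_0\wedge dw\ne0,\qquad w\,\Omega_0+b_0\wedge dv=0,\qquad\int_\Sigma\Omega_0=0.
\]
\begin{proof}
In the $(u,v)$-plane let $\Delta$ be a closed disc with as many round holes as the genus of $\Sigma$, where the disc and the holes are centred on the $u$-axis.
Let $P$ solve
\[
P_{uu}+P_{vv}=-1\ \text{ on }\Delta,\qquad P=0\ \text{ on }\partial\Delta.
\]
It is smooth up to the boundary.
The maximum principle and Hopf's Lemma give $P>0$ in the interior and $dP\ne0$ on $\partial\Delta$.
By uniqueness $P$ is even in $v$.
We identify $\Sigma$ with the smooth surface
\[
\{(u,v,w)\in\Delta\times\R:\ w^2=P(u,v)\}.
\]
On it we have $2w\,dw=dP$.
So $\nu=w^{-1}du\wedge dv$ extends to an area form, equal to $2P_u^{-1}dw\wedge dv$ where $P_u\ne0$ and to $2P_v^{-1}du\wedge dw$ where $P_v\ne0$.

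Set $b_0=P_v\,du-P_u\,dv$ and $\Omega_0=-P_v\,\nu$.
Then $db_0=du\wedge dv=w\nu$, and we compute
\[
w\,db_0+b_0\wedge dw=\Big(P+\tfrac12(P_u^2+P_v^2)\Big)\nu\ne0,\qquad b_0\wedge dv=wP_v\,\nu=-w\,\Omega_0.
\]
At a critical point of $v$ we have $w=0$ and $P_u=0$, hence $P_v\ne0$.
Finally the reflection $v\mapsto-v$ reverses the orientation of $\Sigma$ and preserves $\Omega_0$, so the integral of $\Omega_0$ vanishes.
\end{proof}
\end{lemma}

\begin{theorem}\label{THM_Torus}
Let $T^k$, with $1\le k\le3$, act freely on an orientable $4$-manifold $M$, and let $Z$ be any non-zero fundamental vector field.
Then there is a $T^k$-invariant orientable K-Engel structure $(\sD,\,g,\,Z)$.
\begin{proof}
For $k=1$ this is point 2 of Corollary~\ref{COR_Rank1}.
For $k=2,3$ complete $Z=Z_1$ to a basis $Z_1,\dots,Z_k$ of the Lie algebra, and let $\theta_1,\dots,\theta_k$ be the components of a connection in this basis.
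By Lemma~\ref{LEM_Sufficient} it suffices to find invariant forms with $\alpha(Z)=1$ and $\beta(Z)=0$ satisfying \eqref{EQN_KEngel}.
We omit pull-backs from the notation.

If $k=3$ the base is $\R/2\pi\Z$, with coordinate $t$, and the $\theta_i$ are closed.
As in \cite[Section 9]{pia} we take
\[
\alpha=\theta_1-\cos t\ \theta_2-\sin t\ \theta_3,\qquad\beta=-\sin t\ \theta_2+\cos t\ \theta_3.
\]
Then $d\alpha=\beta\wedge dt$ and $\beta\wedge d\beta\ne0$, as required.

If $k=2$ the base is an orientable surface $\Sigma$, and $F_i=d\theta_i$ are $2$-forms on it.
Take $v,w,b_0,\Omega_0$ from Lemma~\ref{LEM_Model}.
Since $v$ is not constant, there is a $1$-form $c$ on $\Sigma$ with
\[
\int_\Sigma dv\wedge c=\int_\Sigma(F_1+vF_2).
\]
For a constant $A>0$ put $b=Ab_0+wc$ and $\Omega=A\Omega_0+dv\wedge c$.
The form $\Omega-F_1-vF_2$ has integral zero, so it equals $da$ for some $1$-form $a$ on $\Sigma$.
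Define
\[
\alpha=\theta_1+v\,\theta_2+a,\qquad\beta=w\,\theta_2+b.
\]
Then $d\alpha=dv\wedge\theta_2+\Omega$.
This vanishes nowhere, because $\Omega=A\Omega_0$ at the critical points of $v$.
Moreover
\begin{align*}
\beta\wedge d\alpha&=\theta_2\wedge(w\,\Omega+b\wedge dv)=0,\\
\beta\wedge d\beta&=\theta_2\wedge\Big(A\,(w\,db_0+b_0\wedge dw)+w^2(F_2+dc)\Big).
\end{align*}
The last form vanishes nowhere if $A$ is large.
\end{proof}
\end{theorem}

Lemma~\ref{LEM_Necessary} and Theorem~\ref{THM_Torus} together prove the first theorem of the introduction.
In particular an orientable $M$ has an orientable K-Engel structure of rank $k$ if and only if $1\le k\le3$ and $M$ is a principal $T^k$-bundle.

\begin{remark}
We do not classify $T^2$-invariant structures up to invariant deformation, and the obvious analogue of Theorem~\ref{THM_Rank1} is false.
Indeed suppose that $Z_1$ generates a circle, and take invariant forms as in Lemma~\ref{LEM_Sufficient}.
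At a critical point of the function $\alpha(Z_2)$ we have $i_{Z_2}d\alpha=0$, so $\beta\wedge d\alpha=0$ gives $\beta(Z_2)=0$.
Hence the contact structure on $M/S^1$ is never everywhere transverse to the remaining circle action.
This excludes the Boothby-Wang contact structure on a circle bundle over $T^2$, although it has an invariant framing.
\end{remark}

\section{Non-orientable K-Engel structures}\label{SEC_NonOr}
Suppose that $S^1$ acts effectively on an orientable $4$-manifold $M$ with stabilizers of order at most $2$.
By the slice theorem an exceptional orbit has a neighbourhood $(S^1\times\R^3)/\Z_2$, where the generator of $\Z_2$ acts on $\R^3$ by $J=\diag(1,-1,-1)$.
So the orbit space $N$ is an orientable $3$-manifold, and the exceptional orbits form a possibly empty link $\Lambda\subset N$.
We put $N_0=N\setminus\Lambda$.

\begin{lemma}\label{LEM_Link}
The link $\Lambda$ has an orientation with $[\Lambda]=0$ in $H_1(N,\Z/4)$ if and only if there is a class $\chi\in H^1(N_0,\Z/2)$ which is non-zero on every meridian of $\Lambda$ and satisfies $\chi^2=0$.
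\begin{proof}
The square $\chi^2$ is the Bockstein of $\chi$ for the sequence $\Z/2\to\Z/4\to\Z/2$, so it vanishes exactly when $\chi$ lifts to $\Z/4$.
The second condition thus asks for a class in $H^1(N_0,\Z/4)$ with value $\pm1$ on each meridian.
By duality the cohomology sequence of $(N,N_0)$ reads
\[
H^1(N_0,\Z/4)\longrightarrow H_1(\Lambda,\Z/4)\longrightarrow H_1(N,\Z/4),
\]
where the first map evaluates on the meridians.
The claim follows from exactness.
\end{proof}
\end{lemma}

To construct K-Engel structures we need an anti-invariant contact form on a branched double cover of $N$.
Such forms exist in great generality \cite{cengiz}, but we also need an invariant Legendrian vector field without zeros. This is where the condition $\chi^2=0$ enters.

We use the relative existence theorem of \cite{eliashberg}, in the form \cite[Theorem 1.1]{bem}.
On an oriented $3$-manifold, a plane field, co-orientable or not, which is a positive contact structure near a closed set is homotopic relative to this set to a positive contact structure.

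\begin{lemma}\label{LEM_Real}
Suppose that $\Lambda$ is not empty and that $\chi$ is as in Lemma~\ref{LEM_Link}.
Let $\hat N\to N$ be the double cover branched over $\Lambda$ defined by $\chi$, and let $\tau$ be its deck involution.
Then $\hat N$ has a contact form with $\tau^*\lambda=-\lambda$ and a $\tau$-invariant nowhere vanishing Legendrian vector field.
\begin{proof}
Fix an orientation of $N$.
Call a positive framing $\{W,X,Y\}$ over an invariant subset of $\hat N$ \emph{equivariant} if $\tau_*(W,X,Y)=(W,-X,-Y)$.
Let $\ell$ be the line bundle over $N_0$ with $w_1(\ell)=\chi$, and put $E=\R\oplus\ell\oplus\ell$.
Equivariant framings of $\hat N\setminus\Fix\,\tau$ are the same as orientation-preserving isomorphisms $E\to TN_0$.
We have $w_2(E)=\chi^2=0$, so $E$ and $TN_0$ are both trivial, and such an isomorphism exists.

We claim that it can be modified so as to extend over $\Fix\,\tau$.
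Each component of $\Fix\,\tau$ has a tubular neighbourhood $\R/2\pi\Z\times D^2$ with positive coordinates $(x,y,z)$ in which $\tau(x,y,z)=(x,-y,-z)$.
Let $\hat T$ be its boundary and $T=\hat T/\tau$.
Since $E$ is trivial and $\pi_2(SO(3))=0$, the homotopy classes of equivariant framings along $\hat T$ form a torsor over $[T,SO(3)]=H^1(T,\Z/2)$.

Concretely, up to homotopy two such framings differ by a map $A:\hat T\to SO(3)$ with $A\circ\tau=JAJ^{-1}$.
The class of $A$ is the obstruction to lifting it to a map $\tilde A$ into the unit quaternions with $\tilde A\circ\tau=\mathbf i\tilde A\mathbf i^{-1}$.
The rotation $A_1$ by the angle $x$ about the first axis has local lift $e^{\mathbf ix/2}$.
So its class is non-zero on the longitude and zero on the meridian of $T$.
The constant map $A_2=\diag(-1,1,-1)$ lifts to $\mathbf j$, and $\mathbf{i}\,\mathbf{j}\,\mathbf i^{-1}=-\mathbf j$.
So its class is non-zero on the meridian.
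Hence all four homotopy classes are represented by the framings
\[
(\partial_x,\partial_y,\partial_z)\cdot A,\qquad A\in\{1,\ A_1,\ A_2,\ A_1A_2\}.
\]
These extend equivariantly over the solid torus, which proves the claim.

Along the core, each of these four framings is the coordinate framing of another system of coordinates of the same kind.
After changing coordinates and performing an equivariant homotopy, we therefore have an equivariant framing of $\hat N$ which near $\Fix\,\tau$ is
\[
W=\partial_x+y\partial_z,\qquad X=\partial_y,\qquad Y=\partial_z.
\]
There $\bra W,X\ket=\ker(dz-y\,dx)$ is a positive contact structure.

The plane field $\bra W,X\ket$ descends to $N_0$.
We homotope it to a contact structure, relative to a punctured neighbourhood of $\Lambda$, and carry the isomorphism $E\to TN_0$ along.
This gives an equivariant framing of $\hat N$ for which $\bra W,X\ket$ is contact everywhere.
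Let $\lambda$ be the form with this kernel and $\lambda(Y)=1$.
Then $\tau^*\lambda=-\lambda$, and $W$ is the required vector field.
\end{proof}
\end{lemma}

\begin{theorem}\label{THM_General}
A $4$-manifold $M$ admits a K-Engel structure if and only if it is orientable and has an effective circle action with stabilizers of order at most $2$, whose exceptional link $\Lambda$ can be oriented so that $[\Lambda]=0$ in $H_1(M/S^1,\Z/4)$.
For any such action there is a K-Engel structure whose vector field is the generator.
\begin{proof}
Given a K-Engel structure, consider the circle provided by Lemma~\ref{LEM_Necessary}.
The same lemma shows that $M$ is orientable and that the stabilizers have order at most $2$.
It also shows that $\ell=\sD/\sW$ descends to a line bundle on $N_0$ with $TN_0\cong\R\oplus\ell\oplus\ell$.
Put $\chi=w_1(\ell)$. Then $\chi^2=w_2(TN_0)=0$.
A meridian of $\Lambda$ lifts to a path in a slice from a point $q$ to $Jq$, and the stabilizer acts on $\ell$ by $-1$, so $\chi$ is non-zero on the meridian.
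We conclude by Lemma~\ref{LEM_Link}.

Conversely, suppose that we are given such an action.
If $\Lambda$ is empty we apply Corollary~\ref{COR_Rank1}.
Otherwise take $\hat N$, $\tau$ and $\lambda$ as in Lemma~\ref{LEM_Real}.
Pull back the circle bundle over $N_0$ to $\hat N\setminus\Fix\,\tau$, and complete it using the coverings $S^1\times\R^3\to(S^1\times\R^3)/\Z_2$.
We obtain a principal circle bundle $\hat\pi:\hat M\to\hat N$ with a free involution $\hat\tau$, which covers $\tau$ and commutes with the action, such that $M=\hat M/\hat\tau$.

Let $\alpha_0$ be a $\hat\tau$-invariant connection and $\omega_0$ its curvature.
Corollary~\ref{COR_Equivariant} gives a $\tau$-invariant closed form $\omega\ne0$ with $\lambda\wedge\omega=0$ and $[\omega]=[\omega_0]$.
Write $\omega-\omega_0=d\theta$. By averaging we can take $\theta$ to be $\tau$-invariant.
Then $\alpha=\alpha_0+\hat\pi^*\theta$ is a $\hat\tau$-invariant connection with curvature $\omega$.
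By Corollary~\ref{COR_Dictionary} the distribution $\ker\alpha\cap\ker\hat\pi^*\lambda$ is an Engel structure.
It is invariant under $\hat\tau$ and under the circle, so it descends to an invariant Engel structure on $M$ with $\sE$ transverse to the orbits.
Point 1 of Lemma~\ref{LEM_Sufficient} provides the metric.
\end{proof}
\end{theorem}

\begin{example}
Consider the circle bundle $S^3\times S^1\to S^2\times S^1$ given by the Hopf map, and let $\Lambda$ be an unknot in the base which is disjoint from some sphere $S^2\times\{*\}$.
Remove the preimage of a tubular neighbourhood of $\Lambda$, and glue in $S^1\times(D^2\times S^1)/\Z_2$ equivariantly, matching the meridians in the orbit spaces.
The resulting manifold $M$ has a circle action with orbit space $S^2\times S^1$ and exceptional link $\Lambda$.
By Theorem~\ref{THM_General} it has an invariant K-Engel structure.

Let $m$ be a loop in the gluing hypersurface which projects to a meridian of $\Lambda$.
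The boundary of the disc $D^2$ covers the meridian twice, so $2m$ is homologous in $M$ to a multiple of a principal orbit.
This orbit bounds in $S^3\times\{*\}$, hence $2[m]=0$ in $H_1(M,\Z)$.
On the other hand $w_1(\ell)$ is non-zero on $m$, by the first part of the proof above.
So $w_1(\ell)$ does not lift to $\Z/4$, and Lemma~\ref{LEM_Necessary} gives
\[
w_2(M)=w_1(\ell)^2\ne0.
\]
An orientable $4$-manifold with a free circle action is parallelizable.
Therefore $M$ is a K-Engel manifold which is not a principal torus bundle, and the orientability of $\sD$ cannot be dropped from the classification in \cite{pia}.
\end{example}

\end{document}
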